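\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\bc}{\operatorname{bc}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\backslash}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Iw}{\mathcal{I}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
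\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Fundamental Lemma without roots of unity]{On the cubic Shimura lift to $\PGL(3)$: The Fundamental Lemma without roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Friedberg and Offen matched the orbital integrals of a theta period on $\PGL_3$ with Kloosterman integrals on the triple cover of $\SL_3$. Their local field contains the cube roots of unity and has residual characteristic $p>3$. We formulate and prove this Fundamental Lemma over every non-archimedean local field $F$ with $p\neq3$, for the full spherical Hecke algebra. The metaplectic group, which need not exist over $F$, is replaced by a triple cover of the space of Hermitian matrices over $F[\rho]$, where $\rho^2+\rho+1=0$. In a suitable basis, all regular orbital integrals on both sides are truncations of a single Airy integral.
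\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Cubic Shimura correspondences are expected to be governed by periods against theta functions. For the triple cover of $\SL_2$ this was proved by Ginzburg, Rallis and Soudry \cite{GRS1}, and again by Mao and Rallis \cite{MR} with a relative trace formula. For the triple cover of $\SL_3$, Bump, Friedberg and Ginzburg \cite{BFG} proposed the period
\begin{equation}\label{period}
\int_{\PGL_3(F)\bs\PGL_3(\A)}\varphi(g)\,\theta(\operatorname{Ad}g)\,dg,
\end{equation}
where $\theta$ belongs to the minimal representation of the orthogonal group of $\mathfrak{sl}_3$. Friedberg and Offen set up the corresponding comparison of relative trace formulas. They proved its Fundamental Lemma for the unit element in \cite{FO1} and for the spherical Hecke algebra in \cite{FO2}. Both papers assume that $p>3$ and that the ground field contains a primitive cube root of unity $\rho$.

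The second assumption appears unavoidable, since without it $\SL_3(F)$ has no triple cover. Yet the period \eqref{period} makes sense over any number field. Over $\mathbb Q$, for instance, $\theta$ is a theta function on $\SO(5,3)$. In this paper we find what this period should be compared with, and we prove the local identity.

Let $E=F[T]/(T^2+T+1)$ and let $X$ be the space of $3\times3$ Hermitian matrices over $E$ of a fixed determinant. The cubic cover of $\SL_3(E)$ acts on a triple cover $\widetilde X$ of $X$. This gives a metaplectic version of the Kloosterman integrals of Jacquet and Ye \cite{JY,Ja}. Our main result, Theorem~\ref{thm main}, matches them with the orbital integrals of \eqref{period}. It holds for all Hecke operators and all $p\ne3$. This is the whole range in which there is a statement to prove, because for $p=3$ the cover does not split over a hyperspecial subgroup.

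If $\rho\in F$ then $\widetilde X$ is the metaplectic group. In that case we obtain a short new proof of the big cell identities of \cite{FO1,FO2}, which now includes $p=2$. If $\rho\notin F$ the result is new already for the unit element. We also obtain one closed formula for all of the integrals (Theorem~\ref{thm formula}), in place of the $24$ cases found in \cite{FO2}. We treat the regular orbits only, and we do not carry out the spectral analysis needed for global applications.

The proof rests on two observations. First, the orbital integrals of Iwahori orbits on $\widetilde X$ have a cyclic symmetry of order three. This reduces all spherical functions to integrals of rank one and a single integral of rank two. The underlying structure is that of Savin's isomorphism of Iwahori Hecke algebras \cite{Sa}; for the Gauss sums that arise, compare \cite{GGK}. Second, the rank two integral is a pairing of two hyper-Kloosterman integrals with cubic characters, and these are elementary. As in \cite{MR,FO1}, the arithmetic input is the identity of Duke and Iwaniec \cite{DI}. We also need it for $q\equiv2\bmod3$, and we prove it by Cardano's substitution, an idea that goes back to Wright \cite{Wr}. The action of the Hecke algebra is identified using Hironaka's theory of Hermitian spherical functions \cite{Hi}. No result of \cite{FO1,FO2} is used in the proofs.

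Section~\ref{sec global} explains the global origin of the two families of integrals. The results are stated in Section~\ref{sec main}, and the preliminary computations are in Section~\ref{sec ingredients}. The two families are evaluated in Sections~\ref{sec J} and~\ref{sec I} and compared in Section~\ref{sec compare}.

\section*{\it Part I. Global Theory: The Regular Terms}

\section{The two distributions}\label{sec global}

This section is motivation and is not used in the proofs. Let $F$ be a number field. The quadratic form $Q(M)=\frac12\tr M^2$ on $\mathfrak{sl}_3$ is the sum of three hyperbolic planes and the norm form of $E$. The Weil representation $\omega$ of $\SL_2\times\mathrm O(Q)$ gives the theta functions
\[
\theta_\phi(g)=\int_{\SL_2(F)\bs\SL_2(\A)}\ \sum_{M\in\mathfrak{sl}_3(F)}\omega(h)\phi(g^{-1}Mg)\,dh
\]
for those Schwartz functions $\phi$ for which the integral converges. When $\rho\in F$ they realize the minimal representation \cite{GRS2}. Following \cite{FO1}, the first distribution is the Whittaker coefficient of $\theta_\phi$ along the upper triangular unipotent subgroup $N$ of $\PGL_3$.

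Apply Poisson summation in the entry $M_{13}$. Then $\SL_2$ acts linearly on the pair formed by $M_{31}$ and the dual variable. The terms in which this pair is non-zero unfold to a sum over isotropic $M$ with $M_{31}=0$, taken modulo the elementary matrix $e_{13}$. Those $M$ with $M_{21}M_{32}\ne0$ form free $N(F)$-orbits, represented by
\[
M_{a,b}=ae_{21}-be_{32},\qquad a,b\in F^*.
\]
The local factors of their contributions are the integrals \eqref{def I} below.

The second distribution is the Whittaker coefficient of $g\mapsto\sum_{x\in X(F)}f(x\cdot g)$, where $f$ is a genuine function on $\widetilde X(\A)$. This is a function on the cubic cover of $\SL_3(\A_E)$, and its pairing with a cusp form is a sum of periods over special unitary groups. The regular $N(E)$-orbits are again indexed by $F^*\times F^*$, and the local factors are the integrals \eqref{def J}.

Our comparison therefore suggests that \eqref{period} detects those representations whose base change to $E$ is the cubic Shimura lift of a generic representation with a unitary period. We do not prove this global statement.

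\section*{\it Part II. Local Theory: The Fundamental Lemma}

\section{Notation and main result}\label{sec main}

From now on $F$ is a non-archimedean local field of residual characteristic $p\ne3$. We write $\O$, $\p=\varpi\O$, $k_F$, $q$ and $\val$ for its ring of integers, maximal ideal, residue field, residual cardinality and valuation. Fix a character $\psi$ of $F$ of conductor $\O$.

Let $E=F[\rho]=F[T]/(T^2+T+1)$, with conjugation $u\mapsto\bar u$, norm $\Nm$, trace $\tr$ and integers $\O_E$. Put $k_E=\O_E/\varpi\O_E$. Let $\eta=1$ if $E$ is split and $\eta=-1$ if $E$ is a field, so that $q\equiv\eta\bmod3$ and $\mu_3(F)$ has $2+\eta$ elements. Set $\tau=\eta q^{-1}$. We write $E_0$ for a field factor of $E$ and $q_0$ for its residual cardinality. The rings $\O$ and $\O_E$ and the standard maximal compact subgroups have volume one.

Let $\alpha,\beta$ be the simple roots of $\SL_3$ and $\gamma=\alpha+\beta$. For $k=(k_1,k_2)\in\Z^2$ put
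\[
|k|=k_1+k_2,\quad r(k)=2k_1+k_2,\quad r'(k)=k_1+2k_2,\quad t_k=\diag(\varpi^{k_1+k_2},\varpi^{k_2},1).
\]
We call $k$ dominant if $k_1,k_2\ge0$. We write $\lambda\le k$ if $r(k-\lambda)$ and $r'(k-\lambda)$ lie in $3\Z_{\ge0}$; this is the dominance order.

Let $\H$ and $\H_E$ be the spherical Hecke algebras of $\PGL_3(F)$ and $\PGL_3(E)$. Let $\bc:\H_E\to\H$ be base change, which is convolution if $E$ is split. For dominant $k$ let $h_k\in\H$ be the element whose Satake transform is the irreducible character of highest weight $k$, so that its leading double coset is that of $t_k$. Put $h_k=0$ for other $k$.

\subsection{The integrals $I$}
Let $-Q(M)$ be the second coefficient of the characteristic polynomial of $M\in\mathfrak{sl}_3(F)$, so that $2Q(M)=\tr M^2$. We use the Weil representation attached to $Q$ and $\psi_0(x)=\psi(x/27)$. Thus
\[
\omega\left(\begin{smallmatrix}1&s\\&1\end{smallmatrix}\right)\phi(M)=\psi_0(sQ(M))\phi(M),\qquad
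\omega\left(\begin{smallmatrix}c&\\&c^{-1}\end{smallmatrix}\right)\phi(M)=\eta^{\val c}\abs c^4\phi(cM),
\]
and $g\phi(M)=\phi(g^{-1}Mg)$ for $g\in\PGL_3(F)$. The characteristic function $\phi_0$ of $\mathfrak{sl}_3(\O)$ is fixed by $\SL_2(\O)\times\PGL_3(\O)$. Let $N_2\subset\SL_2(F)$ be the upper triangular unipotent subgroup. For $M$ with $M_{31}=Q(M)=0$ put
\[
\Phi_\phi(M)=\int_{N_2\bs\SL_2(F)}\int_F\omega(h)\phi(M+ye_{13})\,\psi_0(y)\,dy\,dh,
\]
and define
\begin{equation}\label{def I}
I(a,b;\phi)=\int_{N(F)}\Phi_\phi(nM_{a,b}n^{-1})\,\psi(n_{12}+n_{23})\,dn .
\end{equation}

\subsection{The integrals $J$}
Let $(\cdot,\cdot)$ be the product of the cubic Hilbert symbols of the field factors of $E$. In each factor we identify the image of $\rho$ with $e^{2\pi i/3}$. Then $(\bar u,\bar v)=(u,v)^{-1}$, so the symbol is trivial on $F^*\times F^*$. It is also trivial on $\O_E^*\times\O_E^*$, and $u\mapsto(u,\varpi)$ is a character of $k_E^*/k_F^*$ of order three.

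Let $G'$ be the central extension of $\SL_3(E)$ by $\mu_3$ defined by this symbol, normalized as in \cite{KP}. It has the usual Steinberg elements $x_{ij}(u)$, $w_\delta(u)$, $h_\delta(u)$. Over the diagonal torus there is a section $\mathbf s$ with
\begin{equation}\label{cocycle}
\mathbf s(\delta^\vee(u))=h_\delta(u),\qquad \mathbf s(t)\mathbf s(t')=\prod_{i<j}(t_i,t'_j)\ \mathbf s(tt').
\end{equation}
The extension splits canonically over $N(E)$, $\SL_3(F)$, $K=\SL_3(\O_E)$ and every pro-$p$ subgroup. It also splits over the group of \emph{monomials}, by which we mean products of the elements $w_\delta(\pm\varpi^j)$ in the factors of $E$. We regard all of these as subgroups of $G'$. Signs never affect a symbol.

Put $(g^*)_{ij}=\bar g_{4-j,4-i}$ and $X=\{x\in\SL_3(E):x^*=x\}$. Reversing the order of the rows identifies $X$ with the Hermitian matrices of determinant $-1$. Since $(\bar u,\bar v)=(u,v)^{-1}$, the map $*$ lifts uniquely to an anti-automorphism of $G'$ that is the identity on $\mu_3$. Hence $G'$ acts on the preimage $\widetilde X\subset G'$ of $X$ by
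\[
x\cdot g=g^*xg .
\]
It acts on genuine functions on $\widetilde X$ by $gf(x)=f(x\cdot g)$. Let
\[
x_{a,b}=\begin{pmatrix}&&b^{-1}\\&-a^{-1}b&\\a&&\end{pmatrix}\in\SL_3(F),\qquad a,b\in F^*,
\]
and for a genuine, locally constant, compactly supported $f$ define
\begin{equation}\label{def J}
J(a,b;f)=\int_{N(E)}f(x_{a,b}\cdot n)\,\psi(\tr(n_{12}+n_{23}))\,dn .
\end{equation}
On the orbit of $x_{a,b}$ we have $x_{31}=a$ and $(x^{-1})_{31}=b$.

\subsection{Statements}
Let $\mathcal M$ be the space of genuine, compactly supported, $K$-invariant functions on $\widetilde X$. Put $x_\lambda=x_{\varpi^{-r(\lambda)},\varpi^{-r'(\lambda)}}$. By Lemma~\ref{lem spherical} there is a unique genuine $K$-invariant function $\vartheta$ on $\widetilde X$ with $\vartheta(x_\lambda)=q^{-2|\lambda|}$ for all dominant $\lambda$. Let $f_k$ be its restriction to the orbits of the $x_\lambda$ with $\lambda\le k$. The $f_k$ with $k$ dominant form a basis of $\mathcal M$, and $f_0$ is the unit element.

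For $y\in\PGL_3(E_0)$ with one non-zero entry $\varpi^{m_i}$ in each row and column, let $y^{(3)}$ be a monomial with entries $\pm\varpi^{3m_i-m_1-m_2-m_3}$ in the same positions. The Shimura isomorphism $\Sh$ maps $\H_E$ onto the genuine spherical Hecke algebra of $G'$. In each factor it sends the characteristic function of the double coset of $t_\lambda$ to the function that is supported on the double coset of $t_\lambda^{(3)}$ and equals $q_0^{-2|\lambda|}$ at $t_\lambda^{(3)}$.

\begin{theorem}[The fundamental lemma]\label{thm main}
Assume $p\ne3$. For all $h\in\H_E$ and $a,b\in F^*$,
\[
I(a,b;\bc(h)\phi_0)=J(a,b;\Sh(h)f_0).
\]
More generally, there is an isomorphism of $\H_E$-modules $B:\mathcal M\to\H$ with $B(f_0)=1$ such that $J(a,b;f)=I(a,b;B(f)\phi_0)$ for all $f\in\mathcal M$.
\end{theorem}

To describe the common value, define
\[
\Ai(a,b)=\frac{\abs{ab}^{-1}}{2+\eta}\sum_{\zeta\in\mu_3(F)}\int_F\psi\Big(\frac{3\zeta w}a+\frac{3w}b-\frac{w^3}{ab}\Big)\,dw,
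\]
where the integral is taken over any sufficiently large ball. This function is real and symmetric in $a,b$. Put
\[
v_k(a,b)=\min\big(\val a+r(k),\ \val b+r'(k)\big),\qquad
c(v)=\begin{cases}0&v<0\\1&v=0\\1+\eta&v=1\\2+\eta&v\ge2.\end{cases}
\]

\begin{theorem}\label{thm formula}
For all dominant $k$ and $a,b\in F^*$,
\[
J(a,b;f_k)=c(v_k(a,b))\,\Ai(a,b)=\tau^{-|k|}\,I\big(a,b;(h_k-\tau h_{k-(1,1)})\phi_0\big).
\]
\end{theorem}

\begin{remark}
Suppose that $\rho\in F$. Then $g\mapsto1\cdot(g,1)$ identifies the triple cover of $\SL_3(F)$ with $\widetilde X$. By Lemma~\ref{lem torus}, our point $x_{a,b}$ differs from the representative used in \cite{FO1,FO2} by the Hilbert symbol of $a$ and $b$ over $F$. This is their transfer factor, which is why none appears here. They also use another model of the Weil representation, with other parameters. For $k=0$ our formula, evaluated at $(-54a,54b)$, is \cite[Proposition 9.1]{FO1}.
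\end{remark}

\section{Ingredients needed for the comparison}\label{sec ingredients}

\subsection{Spherical functions on $\widetilde X$}
The stabilizer of a point of $X$ acts on the fiber above it through $\mu_3$. In particular, \emph{its pro-$p$ subgroups act trivially}. We use this repeatedly.

\begin{lemma}\label{lem torus}
For $u\in E^*$ we have
\[
x_{a,b}\cdot h_\alpha(u)=(u,\bar u/ab)\,x_{a\Nm u,\,b},\qquad
x_{a,b}\cdot h_\beta(u)=(u,\bar u/ab)\,x_{a,\,b\Nm u}.
\]
\end{lemma}
\begin{proof}
Write $x_{a,b}=x_{1,1}d$ with $d=\diag(a,b/a,1/b)$. For a simple root $\delta$ we have $h_\delta(u)^*x_{1,1}=x_{1,1}h_\delta(\bar u)$. By \eqref{cocycle},
$h_\delta(\bar u)\,d\,h_\delta(u)=(u,\bar u\,\delta(d))\,d\,h_\delta(\Nm u)$. Finally $ab\,\delta(d)$ is a cube.
\end{proof}

Let $y_m$ be the monomial with entries $\varpi^m$ at $(1,2)$ and $(2,3)$, and $\varpi^{-2m}$ at $(3,1)$. If $\tr z=-b_0\ne0$ then
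\begin{equation}\label{wall point}
y_m\cdot x_{32}(z)=y_m\,x_{32}(-b_0)=x_{\varpi^{-2m},\,\varpi^{-m}b_0}\cdot x_{23}(-1/b_0).
\end{equation}
The second equality is an identity in $\SL_3(F)$, so it holds in $\widetilde X$.

A monomial $y\in X$ has three entries $\pm\varpi^z$; if $E$ is split we read them in the first factor. We call the integers $z$ its \emph{exponents}, and we call $y$ \emph{admissible} if they are congruent modulo $3$.

\begin{lemma}\label{lem spherical}
The $K$-orbits in $X$ that carry a non-zero genuine invariant function are those of the $x_\lambda$ with $\lambda$ dominant. For an admissible monomial $y$ we have $\vartheta(y)=q^{-2(z_{\max}-z_{\min})/3}$.
\end{lemma}
\begin{proof}
Since $E/F$ is unramified, each orbit contains a unique $x_{a,b}$ with $a,b\in\varpi^{\Z}$ and $\val a\le\val(b/a)\le-\val b$. The reductive quotient of its stabilizer is generated by its unipotent elements and its diagonal torus. So the stabilizer is generated by pro-$p$ subgroups and the elements $h_\alpha(u),h_\beta(u)$ with $u\in\O_E^*$, $\Nm u=1$. By Lemma~\ref{lem torus} it acts trivially on the fiber exactly when $3\mid\val(ab)$. This proves the first assertion.

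Signed permutations move an admissible monomial to some $x_{a,b}$ with $a,b\in\pm\varpi^\Z$ and ordered exponents, or to some $y_m$. In the first case the value of $\vartheta$ does not depend on the signs, by Lemma~\ref{lem torus}. The second case reduces to the first by \eqref{wall point} with $b_0=1$.
\end{proof}

\subsection{Kloosterman sums and cubic exponential sums}
We often use the following fact. Suppose an integral power series has non-zero differential modulo $\p$ on a residue disc. Then the integral over that disc of $\psi$ of $c$ times the series vanishes for $\abs c\ge q^2$.

\begin{lemma}\label{lem DI}
Let $a\in\O^*$ and $0\ne b\in\p$. Let $\chi$ be a character of $k_E^*/k_F^*$ with $\chi^3=1$, non-trivial if $\val b=1$. Then
\[
\sum_{\substack{y\in\O_E/b\O_E\\ \Nm y\equiv a}}\chi(y)\,\psi\Big(\frac{\tr y}b\Big)=\sum_{w\in\O/b\O}\psi\Big(\frac{3w-w^3/a}{b}\Big).
\]
\end{lemma}
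\begin{proof}
If $\Nm P=a$, put $y=P^3/a$ and $w=-\tr P$. Then $\Nm y=a$ and $\tr y=3w-w^3/a$.

Suppose $\val b\ge2$, and regard the sums as integrals over the smooth curve $\Nm y=a$ and over $\O$. Only the residue discs $y\equiv w_0$ and $w\equiv w_0$ with $w_0\in k_F$, $w_0^2=a$ contribute, and $\chi=1$ on them. The maps $P\mapsto y$ and $P\mapsto w$ are \'etale at $\rho w_0$. They carry the disc $P\equiv\rho w_0$ bijectively onto these two discs and preserve measures. The identity follows.

Suppose $\val b=1$ and write $\xi=\psi(\cdot/b)$. Let $C$ be the set of elements of norm $a$ in $k_E$. Let $C'$ be the analogous set in the other quadratic \'etale $k_F$-algebra. Each element of $k_F$ is the trace of exactly two points of $C\sqcup C'$. Since $\#C'=q+\eta$ is prime to $3$, the map $P\mapsto P^3/a$ permutes $C'$. On $C$ it is three-to-one onto $\{\chi=1\}$. So twice the right hand side is
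\[
\sum_{y\in C'}\xi(\tr y)+\sum_{y\in C}(1+\chi+\bar\chi)(y)\,\xi(\tr y)=2\sum_{y\in C}\chi(y)\,\xi(\tr y).\qedhere
\]
\end{proof}

For non-trivial $\chi$ as above, summing over the cosets of $k_F^*$ gives
\begin{equation}\label{gauss}
\sum_{y\in k_E^*}\chi(y)\,\psi(\tr y/\varpi)=q\,\chi(\rho-\rho^2)=q .
\end{equation}

\subsection{Hyper-Kloosterman integrals}
Let $A=F\times E\cong F[z]/(z^3-1)$, with integers $\O_A$, sup norm $\|\cdot\|$, norm $\Nm$ and trace $\tr$. Let $T=\{(1/\Nm t,t):t\in\O_E^*\}$ be its group of units of norm one. We identify $T$ with $\O_E^*$ and give it the additive measure.

\begin{lemma}\label{lem hyper}
Let $y\in A$ and let $\chi$ be a function on $k_E^*$. Assume either that $\|y\|\ge q^2$, or that $y\in\varpi^{-1}\O_A^*$ and $\chi$ is a character of $k_E^*/k_F^*$ of order three. Then
\[
\int_T\chi(s)\,\psi(\tr(sy))\,ds=\sum_{w\in F\cap yT}\abs w^{-1}\chi(w/y)\,\psi(3w).
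\]
\end{lemma}
\begin{proof}
In the first case, only the residue discs on which $sy$ is proportional to $1$ modulo $\p$ contribute. By Hensel's lemma each contains exactly one $s$ with $sy=w\in F$. The residue disc of $1$ in $T$ is parameterized by
\[
s=(1+\xi_1^3+\xi_2^3-3\xi_1\xi_2)^{-1/3}(1+\xi_1z+\xi_2z^2),\qquad\xi_1,\xi_2\in\p.
\]
Here $\tr s-3$ is $3\xi_1\xi_2$ plus terms of higher order. An integral change of coordinates turns it into $\xi_1\xi_2$, and $\int_{\p\times\p}\psi(w\xi_1\xi_2)\,d\xi_1d\xi_2=\abs w^{-1}$.

In the second case let $\xi=\psi(\cdot/\varpi)$ and let $n\in k_F^*$ be the norm of $\varpi y$. By Lemma~\ref{lem DI},
\[
\sum_{u\in k_E^*}\chi(u)\,\xi\Big(\frac n{\Nm u}+\tr u\Big)=\sum_{a\in k_F^*}\sum_{w\in k_F}\xi\Big(3w+\frac{n-w^3}a\Big)=q\sum_{w^3=n}\xi(3w).
\]
Cube roots of $n$ lift uniquely to $\O$, so this is the assertion.
\end{proof}

\subsection{The Airy integral}
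\begin{lemma}\label{lem airy}
Assume $\val a\le\val b$. Put $s=\val(ab)$ and $d=2\val b-\val a$.
\begin{enumerate}
\item A shell $\val w=n$ with $2n<\val a$ and $3n\le s-2$ contributes zero to $\Ai(a,b)$. If $d\ge1$, the first inequality implies the second.
\item Let $d\le1$. Write $ab=\varpi^{3j}c$ with $i=\val c\in\{0,1,2\}$. Then $\Ai(a,b)=q^{2j}G_i$, where $G_0=1$, $G_1=\sum_{w\in k_F}\psi(w^3/c)$ and $G_2=q$.
\item Let $a=\varpi^{-2m}a_0$ and $b=\varpi^{-m}b_0$ with $m\ge0$, $a_0\in\O^*$, $b_0\in\p$. Then
\[
\Ai(a,b)=q^{-2m}\sum_{w\in\O/b_0\O}\psi\big((3w-w^3/a_0)/b_0\big).
\]
\item If $\val a<\val b$ and $d\ge3$, only the shell $2\val w=\val a$ contributes.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) the cubic term dominates the linear terms and has absolute value at least $q^2$. Moreover $2n<\val a$ gives $3n-s\le-(d+3)/2$.

In (2), the inequality $3n\le s-2$ implies $2n<\val a$, while $3n\ge s-1$ implies $n\ge\val b$. So we may integrate over $3\val w\ge s-1$ and drop the linear terms. In (3) we restrict to $w\in\p^{-m}$ by (1), and there $3\zeta w/a\in\O$. In (4) the ball $2\val w>\val a$ is larger than $b\O$ and the term $3w/b$ dominates on it. So it contributes zero.
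\end{proof}

\section{The integral $J(a,b)$}\label{sec J}

\begin{proposition}\label{prop J}
For dominant $k$ we have $J(a,b;f_k)=c(v_k(a,b))\Ai(a,b)$.
\end{proposition}

Replacing $f(x)$ by $\overline{f(x^{-1})}$ shows that $J(b,a;f_{(k_2,k_1)})=\overline{J(a,b;f_k)}$. It therefore suffices to prove the proposition for $\val a\le\val b$.

\subsection{Iwahori orbits}
Let $\Iw\subset K$ be the group of matrices that are upper triangular modulo $\p$. Let
\[
K_1=\{g:g_{ij}\in\varpi^{i-j}\O_E\},\qquad \Iw'=\{g\in K_1:g_{ij}\in\varpi^{i-j+1}\O_E\text{ for }i<j\}.
\]
In each factor of $E$, the Iwahori subgroups $\Iw$ and $\Iw'$ are adjacent across the wall of $x_{13}(\p^{-1})$. For an Iwahori subgroup $\mathcal J$ let $e_{\mathcal J}$ denote averaging over its pro-$p$ radical $\mathcal J^+$.

Let $\mathcal J$ contain the diagonal units. Then the $\mathcal J$-orbits in $X$ are indexed by the monomials $y\in X$ up to signs. For split $E$ this is the Bruhat decomposition. For a field it follows from the split case by Lang's theorem, since $X$ is an unramified twist of $\SL_3$ and the stabilizers are connected. In the same way, up to a constant,
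\begin{equation}\label{volume}
\vol(y\cdot\Iw)=\epsilon_y\,q^{\ell(y)}.
\end{equation}
Here $\ell$ is the length in the affine Weyl group of $\SL_3$. The factor $\epsilon_y$ is $q^2-1$ if $E$ is a field and $y$ is not antidiagonal, and $(q-1)^2$ otherwise.

Now let $\mathcal J,\mathcal J'$ differ only in the factor $E_0$, where they are adjacent across a wall with reflection $\sigma$. Let $P$ be the parahoric subgroup they generate. The two root subgroups of the wall generate a copy $L\subset G'$ of $\SL_2(\O_{E_0})$. The stabilizer of $y$ is the fixed group of the involution $\theta_y(g)=y^{-1}(g^*)^{-1}y$, which permutes the affine roots. There are two cases.
\begin{enumerate}
\item[(i)] $\theta_y$ moves the wall, that is, $y\cdot\sigma\ne y$ modulo signs. Then $\theta_y$ carries one of the two root subgroups into the pro-$p$ radical $P^+$. By Lang's theorem a pro-$p$ subgroup of the stabilizer maps onto this root subgroup modulo $P^+$.
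\item[(ii)] $\theta_y$ preserves the wall. Then $E$ is a field, and the stabilizer of $y$ in $L$ is $\SU_2(\O)$, which is generated by pro-$p$ subgroups.
\end{enumerate}

\begin{lemma}\label{lem cross}
Let $f$ be a genuine function that is supported on $y\cdot\mathcal J$ and satisfies $f(y)>0$. Assume that $f$ is fixed by $\mathcal J^+$ and is an eigenvector of the diagonal units. Assume that the diagonal torus of $L$ acts on it by a character $\chi$ of order three. Then $f'=e_{\mathcal J'}f$ is supported on $y\cdot\mathcal J'$, and
\[
f'(y)>0,\qquad e_{\mathcal J}f'=q_0^{-1}f,\qquad\|f'\|_2=q_0^{-1/2}\|f\|_2.
\]
\end{lemma}
\begin{proof}
The function $f'$ is the average of $uf$ over a root subgroup of order $q_0$ in the reduction $\bar L$ of $L$. For $u\ne1$, the Bruhat decomposition gives $e_{\mathcal J}uf=\chi(c_u)e_{\mathcal J}\sigma f$, where $c_u$ runs over the torus of $\bar L$. Since $\sum\chi=0$ we get $e_{\mathcal J}f'=q_0^{-1}f$. The operators $e_{\mathcal J},e_{\mathcal J'}$ are orthogonal projections, so the formula for the norm follows.

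Consider the function $g\mapsto f(y\cdot g)$ on $\bar L$. In case (i) it is left invariant under a root subgroup and supported on the Bruhat cell of $1$. Hence $f'(y\cdot\sigma)$ is zero or a multiple of $\sum\chi=0$, and $f'(y)$ is $q_0^{-1}f(y)$ or $f(y)$.

In case (ii) it is left invariant under $\SU_2(k_F)$. This group has two orbits on lines, the isotropic and the anisotropic ones. Since $\chi$ is non-trivial on elements of norm one, $f$ and $f'$ both vanish on the anisotropic orbit. So the two coordinate lines are isotropic, $f'$ is supported on $y\cdot\mathcal J'$, and $f'(y)=q\,q_0^{-1}f(y)$.
\end{proof}

\subsection{A cyclic symmetry}
For admissible $y$ let $\vartheta_y$ be the restriction of $\vartheta$ to $y\cdot\Iw$, and put $\vartheta'_y=e_{\Iw'}\vartheta_y$. This is the average of $\vartheta_y$ over $x_{13}(\varpi^{-1}\O_E)$, so it has the same orbital integrals as $\vartheta_y$.

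The cover splits over $K_1$, which is a conjugate of $K$ by $\diag(\varpi^{-1},1,\varpi)$. By \eqref{cocycle}, the two splittings differ on the diagonal units. With respect to the splitting over $K_1$, these units act on $\vartheta_y$ by a character $\nu$ such that, in each factor,
\[
\nu\circ\alpha^\vee=\nu\circ\beta^\vee=\chi,\qquad\nu\circ\gamma^\vee=\chi^2,
\]
with $\chi$ of order three. So Lemma~\ref{lem cross} applies. It shows that $\vartheta'_y$ is supported on $y\cdot\Iw'$, is positive at $y$, and has norm $q^{-1}\|\vartheta_y\|_2$.

In a factor $E_0$ put $\sigma_1=w_\alpha(\varpi^{-1})$, $\sigma_2=w_\beta(\varpi^{-1})$ and
\[
\pi=\begin{pmatrix}&&1\\\varpi&&\\&\varpi&\end{pmatrix},\qquad\text{so that}\qquad
\pi^{(3)}=\sigma_1\sigma_2=\begin{pmatrix}&&\varpi^{-2}\\-\varpi&&\\&-\varpi&\end{pmatrix}\in K_1.
\]
Let $\Omega$ be the group generated by the elements $\pi^{(3)}$ of the factors. It has order $9$ if $E$ is split and $3$ otherwise, and it permutes the admissible monomials.

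\begin{lemma}\label{lem omega}
The operator $R=q_0\,e_{\Iw'}\sigma_1e_{\Iw'}\sigma_2$ sends $\vartheta'_{y\cdot\pi^{(3)}}$ to $\vartheta'_y$. The function $J(a,b;\vartheta_y)$ depends only on the $\Omega$-orbit of $y$.
\end{lemma}
\begin{proof}
The character $\nu$ is non-trivial on every coroot and invariant under $3$-cycles. Two applications of Lemma~\ref{lem cross} show that $R\vartheta'_{y\cdot\pi^{(3)}}$ is a positive multiple of $\vartheta'_y$ with the same norm as $\vartheta'_{y\cdot\pi^{(3)}}$.

Write $y=y_0^{(3)}$, and let $y$ lie in the $K$-orbit of $x_\lambda$. The Iwahori--Matsumoto length formula gives
\begin{equation}\label{length}
\ell(y)=\ell(y_0)+4|\lambda|.
\end{equation}
By \eqref{volume} we have $\|\vartheta_y\|_2^2=\epsilon_yq^{\ell(y_0)}$. This is $\Omega$-invariant because $\pi$ has length zero. The first assertion follows.

Let $f$ be an eigenvector of $\Iw'$, and let $\chi'$ be its character on $\alpha^\vee$. Then $e_{\Iw'}\sigma_1f$ is the average of $x_{21}(z)\sigma_1f$ over $z\in\varpi\O_{E_0}/\varpi^2\O_{E_0}$. The term $z=0$ is fixed by $x_{12}(\varpi^{-1}\O_{E_0})$, so its orbital integrals vanish. For a unit $u$ we have $x_{21}(\varpi/u)\sigma_1\in x_{12}(u/\varpi)\,\alpha^\vee(u)\,\Iw'^+$ in $K_1$. Hence
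\[
J(a,b;e_{\Iw'}\sigma_1f)=q_0^{-1}g(\chi')\,J(a,b;f),\qquad g(\chi')=\sum_u\chi'(u)\,\psi(-\tr u/\varpi).
\]
The same holds for $\sigma_2$ and $\beta^\vee$. Therefore $R$ multiplies the orbital integrals of $\vartheta'_{y\cdot\pi^{(3)}}$ by $q_0^{-1}g(\chi)g(\chi^2)=1$.
\end{proof}

\subsection{Summation over the Iwahori orbits}
If $y$ has the exponent $z$ in position $(i,j)$, call $z-(i-j)$ a \emph{reduced exponent}. Order the reduced exponents as $e_1\le e_2\le e_3$; their sum is zero. The group $\Omega$ permutes rows and columns cyclically and preserves reduced exponents. So each $\Omega$-orbit has a \emph{type} $e=(e_1,e_2,e_3)$. There is one admissible orbit of type $0$, that of $y=1$. On all other orbits $\Omega$ acts freely.

If $e_1<e_2$, the orbit has a unique member with $e_1$ in position $(3,1)$. We call it \emph{normalized}. (If $E$ is a field, the entry $e_1$ lies on the antidiagonal by symmetry.)

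Since $\vartheta'_y$ is supported on $y\cdot\Iw'\subset K_1yK_1$, the function $J(a,b;\vartheta_y)$ is supported on
\begin{equation}\label{region}
\begin{aligned}
\val a&\ge e_1+2,\quad\text{with equality if }e_1<e_2,\\
\val b&\ge2-e_3,\quad\text{with equality if }e_2<e_3.
\end{aligned}
\end{equation}
For the first equality, use Lemma~\ref{lem omega} to take $y$ normalized; then $\abs{x_{31}}$ is constant on $y\cdot\Iw'$. For the second, argue in the same way with $y^{-1}$.

\begin{lemma}\label{lem count}
Let $k$ be dominant and write $r=r(k)$, $r'=r'(k)$. Consider an admissible $\Omega$-orbit of type $e\ne0$, and put $i_1=e_1+2+r$ and $i_2=2-e_3+r'$. Exactly $c(\min(i_1,i_2))$ members of the orbit lie in the support of $f_k$.
\end{lemma}
\begin{proof}
An admissible $y$ lies in the support exactly when its exponents satisfy $z\equiv-r\bmod3$ and $-r\le z\le r'$. Let $z_1,z_2,z_3$ be the exponents corresponding to $e_1,e_2,e_3$. Let $e_1$ and $e_3$ be in the positions $(i,j)$ and $(i',j')$. Put $m_1=2-i+j$ and $m_2=2+i'-j'$; both lie in $[0,4]$. Then $z_1+r=i_1-m_1$ and $r'-z_3=i_2-m_2$. So it is necessary that
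\begin{equation}\label{mi}
m_1\equiv i_1\bmod3,\qquad m_1\le i_1,\qquad m_2\le i_2.
\end{equation}
The congruence is equivalent to $m_2\equiv i_2\bmod 3$.

These conditions are also sufficient. Indeed, admissibility gives $z_1-3\le z_l\le z_3+3$ for all $l$. If some $z_l<-r$, the exponents are therefore $z_1=-r$, $-r-3$ and $2r+3$. As $r'\le2r$, the last one is not $z_3$. So $z_2=2r+3>z_3+3$, which is impossible. The case $z_l>r'$ is symmetric.

To count, assume by symmetry that $i_1\le i_2$. If $i_1<0$ there is no solution of \eqref{mi}. If $i_1\ge2$, the congruences imply the inequalities, and one third of the orbit qualifies. This is $2+\eta$ members.

If $e_1=e_2$ then $2i_1=i_2+2+3k_1$, so that $i_1\ge2$. In the remaining cases we thus have $e_1<e_2$. If $i_1=0$, then $e_1$ must be in position $(3,1)$. This singles out one member, and it has $m_2\le2$. If $i_1=1$, then $e_1$ must be in position $(2,1)$ or $(3,2)$. This singles out $1+\eta$ members, and they have $m_2\le3$. In both cases $m_2\le i_2$ follows from the congruence.
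\end{proof}

The orbit of type $0$ has the exponents $(0,0,0)$, $(-2,1,1)$ and $(-1,-1,2)$. Exactly one of its members lies in the support of any $f_k$. Define
\[
\mathcal A(a,b)=\frac{J(a,b;\vartheta_1)}{2+\eta}+\sum_yJ(a,b;\vartheta_y),
\]
where $y$ runs over representatives of the admissible $\Omega$-orbits of non-zero type. By \eqref{region} this sum is finite for each $(a,b)$.

\begin{corollary}\label{cor cutoff}
We have $J(a,b;f_k)=c(v_k(a,b))\,\mathcal A(a,b)$.
\end{corollary}
\begin{proof}
By Lemmas~\ref{lem omega} and~\ref{lem count}, it suffices to check that $c(v_k(a,b))=c(\min(i_1,i_2))$ on the region \eqref{region}. This is clear if $e_1<e_2<e_3$. If $e=0$, both sides are $2+\eta$. If $e_1<e_2=e_3$, then $2i_2=i_1+2+3k_2$, so $i_2\ge\min(i_1,2)$ and increasing $\val b$ has no effect. The last case is symmetric.
\end{proof}

It remains to prove that $\mathcal A=\Ai$. Assume $\val a\le\val b$ and put $d=2\val b-\val a$. By \eqref{region} at most one type contributes to $\mathcal A(a,b)$, as follows.
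\begin{enumerate}
\item[(A)] If $d\le1$, it is the type $e_1<e_2<e_3$ with $e_1=\val a-2$ and $e_3=2-\val b$.
\item[(B)] If $d\ge2$ and $\val a=-2m\le0$, it is $(-2m-2,m+1,m+1)$.
\item[(C)] If $\val a\ge2$, it is the type $0$.
\end{enumerate}
Otherwise $\val a\le1$ is odd and $d\ge3$. Then no type contributes, and $\Ai(a,b)=0$ by Lemma~\ref{lem airy}(4).

\subsection{Evaluation in cases (A) and (B)}
Let $y$ be normalized. Its exponents are all at least $z_1$, except when the entry in position $(1,3)$ has exponent $z_1-3$. Put $\kappa_y=q^2$ in this exceptional case and $\kappa_y=1$ otherwise.

\begin{lemma}\label{lem rank one}
For normalized $y$ we have
\[
J(a,b;\vartheta_y)=\kappa_y\int_E\vartheta_y(x_{a,b}\cdot x_{23}(u))\,\psi(\tr u)\,du.
\]
\end{lemma}
\begin{proof}
Let $MU$ be the standard parabolic subgroup of $\SL_3(E)$ whose Levi factor has the root $\beta$. Let $X_M=\{x\in X:x_{32}=x_{33}=0\}$. Every $x\in X$ with $x_{31}\neq0$ is uniquely of the form $x_M\cdot n$ with $x_M\in X_M$ and $n\in U$. Here $n_{1j}=x_{3j}/x_{31}$. For $x\in y\cdot\Iw'$ this gives $n\in U\cap\Iw'$, because $e_1<e_2$. Each orbit of $M\cap\Iw'=M\cap\Iw$ in $X_M$ contains a monomial, so $x_M\in y\cdot(M\cap\Iw)$. The group $U\cap\Iw'$ has volume $q^2$ and $\psi$ is trivial on it. So the formula holds with $\kappa_y$ replaced by
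\[
q^2\,\frac{\vartheta'_y(y)}{\vartheta(y)}=\frac1{\vartheta(y)}\int_{\varpi^{-1}\O_E}\vartheta_y(y\cdot x_{13}(z))\,dz.
\]
If $y$ is not exceptional and $z\notin\O_E$, then $y\cdot x_{13}(z)$ has an entry larger than all entries of $y$. So the quotient is $1$. If $y$ is exceptional, then $y\cdot x_{13}(z)=y\cdot x_{31}(z')t$ with $z'\in\varpi^2\O_E$ and $t$ diagonal and congruent to $1$. All these factors lie in $\Iw'^+$, so the equality holds in $\widetilde X$. The integrand is then constant and the quotient is $q^2$.
\end{proof}

\subsubsection{Case (A)}
Write $x=x_{a,b}$. The orbits $y\cdot(M\cap\Iw)$, for the monomials $y$ of type $e$ with $e_1$ in position $(3,1)$, make up $x\cdot(M\cap K_1)$. This set contains $x\cdot x_{23}(u)$ exactly when $u\in\varpi^{-1}\O_E$. So we must sum $\vartheta(x\cdot x_{23}(u))\psi(\tr u)$ over $u\in\varpi^{-1}\O_E/\O_E$.

Choose $u$ with each component either zero or of valuation $-1$. Let $u'$ be obtained by replacing the zero components by $1$, and put $z=-u/u'^2\in\varpi\O_E$. Then $x_{32}(z)x_{23}(u)\in h_\beta(u')K$. Since $d\le1$, we also have $x\cdot x_{32}(z)=x\cdot x_{23}(u'')t$ with $u''\in\O_E$ and $t$ diagonal and congruent to $1$. This holds in $\widetilde X$, because all factors lie in $\Iw^+$. By Lemma~\ref{lem torus} it follows that
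\[
\vartheta(x\cdot x_{23}(u))=\vartheta(x\cdot h_\beta(u'))=(u',\bar u'/ab)\,\vartheta(x_{a,b\Nm u'}).
\]

Write $ab=\varpi^{3j}c$ and $i=\val c$ as in Lemma~\ref{lem airy}(2). The last factor vanishes unless $\val\Nm u'=-i$. In that case the entries of $x_{a,b\Nm u'}$ have valuations $e_1+2$, $e_2-i$, $e_3-2+i$. These are congruent modulo $3$, and they are non-decreasing unless $i=2$ and $e_2=e_1+1$. The latter is exactly the exceptional case, in which $\vartheta$ is smaller by the factor $q^{-2}$. In all cases Lemma~\ref{lem spherical} gives $\kappa_y\vartheta(x_{a,b\Nm u'})=q^{2j}$. Hence
\[
\mathcal A(a,b)=q^{2j}\sum_{u:\ \val\Nm u'=-i}(u',\bar u'/c)\,\psi(\tr u).
\]

For $i=0$ the sum is $1$. For $i=1$ and $E$ a field it is empty, and $G_1=0$ since cubing permutes $k_F$. For $i=1$ and $E$ split it is $\sum_{v\in k_F^*}(\chi+\bar\chi)(v)\psi(v/c)=G_1$, with $\chi$ of order three. For $i=2$ put $u=v/\varpi$. The symbol is then $(v,\varpi)^{-4}$, and the sum is $q$ by \eqref{gauss}. So $\mathcal A(a,b)=\Ai(a,b)$ by Lemma~\ref{lem airy}(2).

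\subsubsection{Case (B)}
Write $a=\varpi^{-2m}a_0$ and $b=\varpi^{-m}b_0$. The only admissible normalized monomial of this type is $y_m$. It is not exceptional, and $\vartheta(y_m)=q^{-2m}$. The point $x_{a,b}\cdot x_{23}(v/b_0)$ lies in $y_m\cdot\Iw$ exactly when $v\in\O_E$ and $\Nm v\equiv a_0\bmod b_0$.

Changing $v$ modulo $b_0$, we may assume $\Nm v=a_0$. Apply $h_\alpha(-v)$ to \eqref{wall point} and use Lemma~\ref{lem torus}. This shows that the value of $\vartheta$ at our point is $q^{-2m}(v,b_0)$. Hence
\[
\mathcal A(a,b)=q^{-2m}\sum_{\substack{v\in\O_E/b_0\O_E\\\Nm v\equiv a_0}}(v,b_0)\,\psi(\tr v/b_0)=\Ai(a,b)
\]
by Lemmas~\ref{lem DI} and~\ref{lem airy}(3).

\subsection{Evaluation in case (C)}
Let $2\le v=\val a\le\val b$. We must show that $J(a,b;\vartheta_1)=(2+\eta)\Ai(a,b)$.

\subsubsection{Coordinates}
Let $S$ be the set of matrices
\[
x=\begin{pmatrix}\bar t&&\\z&1/\Nm t&\\a&\bar z&t\end{pmatrix},\qquad t\in\O_E^*,\quad z\in\varpi\O_E,\quad a\in\p.
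\]
For such $x$ we have $b=\Nm z-a/\Nm t$. If $ab\neq0$ then $x=x_{a,b}\cdot n$ with $n_{12}=\bar z/a$ and $n_{23}=tz/b$. We claim that for invertible $z$
\begin{equation}\label{symbol}
\vartheta(x_{a,b}\cdot n)=\varepsilon(z,t):=(t,b)\Big(z,\frac a{b\Nm t}\Big)^{-1}.
\end{equation}
If $t=1$, the lift of $x$ to $K$ is $x_{32}(a/z)x_{21}(z)x_{32}(b/z)$, and $\vartheta$ equals $1$ there. By \eqref{cocycle}, the middle factor in the Bruhat decomposition of this lift is, up to signs,
\[
h_\beta(z/a)\,h_\gamma(1/z)\,h_\alpha(z/b)\,x_{1,1}=(z,a/b)\,x_{a,b}.
\]
This proves \eqref{symbol} for $t=1$. In general $x=x'\cdot h_\beta(1/t)$, where $x'$ has the parameters $(1,z\bar t,a)$. Lemma~\ref{lem torus} then gives the value $(t,ab)^{-1}(z\bar t,a/(b\Nm t))^{-1}=\varepsilon(z,t)$.

The invariant measure on $X$ is $\abs{ab}\,da\,db\,dn$. The action map $S\times N(\O_E)\to1\cdot\Iw$ is smooth and surjective, and its fibers have volume one when $S$ has the measure $dt\,dz\,da$. We detect the equation $b=\Nm z-a/\Nm t$ by an integral over $x_0\in F$, taken over a large ball. Writing $x=(x_0,z)\in A$ and viewing $t$ in $T$, we obtain
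\begin{equation}\label{three}
\abs{ab}^2J(a,b;\vartheta_1)=\int_T\int_{F\times\varpi\O_E}\varepsilon(z,t)\,\psi\Big(\frac{\tr x}a+\frac{\tr(tx)}b-\frac{\Nm x}{ab}\Big)\,dx\,dt .
\end{equation}

\subsubsection{Averaging over $T$}
Put
\[
\mathcal K(x)=\int_T\int_T\varepsilon(sz,t/s)\,\psi\Big(\frac{\tr(sx)}a+\frac{\tr(tx)}b\Big)\,ds\,dt.
\]
Call $x$ \emph{good} in either of the following situations.
\begin{itemize}
\item $\|x/b\|\ge q^2$ and $x\notin F^*T$.
\item $x\in\varpi^n\O_A^*$, and each $c\in\{a,b\}$ satisfies $\val c\ge n+2$ or $(n,\val c)=(1,2)$.
\end{itemize}
For good $x$, Lemma~\ref{lem hyper} gives
\[
\mathcal K(x)=\abs{ab}\sum_{w,w'\in F\cap xT}\abs w^{-2}\psi(3w'/a+3w/b).
\]
Indeed, in the first situation both sides vanish. In the second, $\varepsilon(sz,t/s)$ is a constant times $(s,a)^{-1}(t,b)$, and it equals $1$ when $sx$ and $tx$ lie in $F$.

The map $(w,s)\mapsto ws$ from $F\times T$ to $A$ has Jacobian $\abs w^2$. So for a bounded $T$-stable set $Z$ of good points and a bounded function $g$,
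\begin{multline}\label{good}
\int_T\int_Z\varepsilon(z,t)\,\psi\Big(\frac{\tr x}a+\frac{\tr(tx)}b\Big)g(\Nm x)\,dx\,dt\\
=\abs{ab}\sum_{\zeta\in\mu_3(F)}\int_{Z\cap F}\psi\Big(\frac{3\zeta w}a+\frac{3w}b\Big)g(w^3)\,dw.
\end{multline}
The points of \eqref{three} with $x_0\notin\p$ are good and contribute zero. We may therefore restrict to $x\in\varpi\O_A$.

\subsubsection{The case $\val a<\val b$}
The equation $b=\Nm z-a/\Nm t$ forces $\abs{\Nm z}=\abs a$, so we may impose this condition in \eqref{three}. Then $\|x/b\|\ge\abs a^{1/2}\abs b^{-1}\ge q^2$. If moreover $x\in wT$, then $2\val w=v$. So all points are good. Now \eqref{good} with $g(y)=\psi(-y/ab)$ and Lemma~\ref{lem airy}(4) give the result.

\subsubsection{The case $\val a=\val b$}
Write $\psi(-y/ab)=1+g(y)$. The points $x\in\varpi\O_A$ with $\Nm x\notin ab\O$ are good. Indeed they satisfy $\|x\|\ge q^{2-v}$ if $v\ge3$, and they lie in $\varpi\O_A^*$ if $v=2$. Since $g(\Nm x)=0$ at the other points, \eqref{good} holds for this $g$ and $Z=\varpi\O_A$.

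We check directly that \eqref{good} also holds for the constant function $1$ and this $Z$. On the left, the integral over $x_0$ forces $a/(b\Nm t)\equiv-1\bmod\p^{v-1}$, so that $\varepsilon=(t,b)$. The integral over $z$ then forces $t\equiv-b/a\bmod\p^{v-1}$, so that $\varepsilon=1$. The left side is thus $q^{-3}q^{-2(v-1)}$ if $(-b/a)^3\equiv1\bmod\p^{v-1}$, and zero otherwise. The right side has the same value.

Adding the two identities and using Lemma~\ref{lem airy}(1), we get $J(a,b;\vartheta_1)=(2+\eta)\Ai(a,b)$. So $\mathcal A=\Ai$ in all cases, and Proposition~\ref{prop J} follows from Corollary~\ref{cor cutoff}. \qed

\section{The integral $I(a,b)$}\label{sec I}

\begin{proposition}\label{prop I}
For dominant $k$ we have
\[
I\big(a,b;(h_k-\tau h_{k-(1,1)})\phi_0\big)=\tau^{|k|}c(v_k(a,b))\Ai(a,b).
\]
\end{proposition}

For any $k\in\Z^2$ put $I_k=q^{|k|}I(a,b;t_k\phi_0)$. Since $I(a,b;\cdot)$ is a Whittaker functional, the Casselman--Shalika formula \cite{CS} gives $I(a,b;h_k\phi_0)=I_k$. Both sides vanish unless $k$ is dominant. So we must compute $I_k-\tau I_{k-(1,1)}$.

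\subsection{Reduction to an integral in two variables}
By the Iwasawa decomposition of $\SL_2(F)$,
\[
q^{|k|}\Phi_{t_k\phi_0}(M)=\psi_0(-M_{13})\sum_{i\ge-|k|}(\eta q)^i\,\mathbf 1\big[M\in\varpi^it_k\,\mathfrak{sl}_3(\O)\,t_k^{-1}+Fe_{13}\big].
\]
Let $M=nM_{a,b}n^{-1}$. As coordinates on $N(F)$ we use $x=M_{11}=an_{12}$, $y=M_{33}=bn_{23}$ and $u=M_{23}$. Then $dn=\abs{a^2b}^{-1}dx\,dy\,du$, and matrix multiplication gives
\[
aM_{12}=bu-(x^2+xy+y^2),\qquad M_{13}=\frac{y^3}{ab}+\frac{(x-y)u}a .
\]

Put $e=\min(\val a+k_1,\val b+k_2)$, so that $v:=v_k(a,b)=e+|k|$. By the symmetry between the two simple roots we may assume $e=\val a+k_1$. The $i$-th condition then says that
\[
i\le e,\qquad x,y\in\p^i,\qquad u\in\p^{i+k_2},\qquad x^2+xy+y^2\in\p^{i+e}.
\]
Integrating over $u$ we obtain
\begin{equation}\label{Ik}
I_k=\abs{ab}^{-1}q^{e-|k|}\int_{F^2}W(x,y)\,\psi\Big(\frac xa+\frac yb-\frac{y^3}{27ab}\Big)\,dx\,dy,
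\end{equation}
where $W=\sum_{i=-|k|}^e\eta^i\mathbf 1_{D_i}$ and
\[
D_i=\{(x,y)\in\p^i\times\p^i:\ x-y\in\p^{e-|k|-i},\ x^2+xy+y^2\in\p^{i+e}\}.
\]

\subsection{Completion of the proof of Proposition~\ref{prop I}}
Replacing $k$ by $k-(1,1)$ lowers $e$ by $1$ and $|k|$ by $2$. After shifting the index $i$, we find that $I_k-\tau I_{k-(1,1)}$ is given by \eqref{Ik} with $W$ replaced by
\[
W^\flat=\sum_{i=-|k|}^e\eta^i\mathbf 1_{D_i}-\sum_{i=-|k|+1}^{e-2}\eta^i\mathbf 1_{D_i^+},\qquad D_i^+=D_i\cap(\p^{i+1}\times\p^{i+1}).
\]
This is zero if $v<0$. Let $v\ge0$, and for $\zeta\in\mu_3(F)$ put
\[
L_\zeta=\{(x,y):y^2\in\p^{e-|k|},\ x\in\zeta y+\p^e\}.
\]
Then $D_{-|k|}=L_1$ and $D_e=\p^e\times\p^e$. We claim that
\begin{equation}\label{Wflat}
W^\flat=\eta^{|k|}\,\frac{c(v)}{2+\eta}\sum_{\zeta\in\mu_3(F)}\mathbf 1_{L_\zeta}.
\end{equation}
If $v\le1$, every $L_\zeta$ equals $\p^e\times\p^e$ and the claim is clear. If $v\ge2$, then $D_{e-1}^+=\p^e\times\p^e$ and
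\[
W^\flat=\eta^{|k|}\mathbf 1_{L_1}+\sum_{i=-|k|+1}^{e-1}\eta^i\mathbf 1_{D_i\setminus D_i^+}+(1+\eta)\mathbf 1_{\p^e\times\p^e}.
\]
If $\eta=-1$, the form $x^2+xy+y^2$ is anisotropic modulo $\p$, so $D_i\setminus D_i^+$ is empty for $i<e$. If $\eta=1$, the form factors. Then $D_i\setminus D_i^+$ is the disjoint union, over $\zeta\ne1$, of the parts of $L_\zeta$ on which $\val y=i$. This proves \eqref{Wflat}.

Since $k_1\ge0$, the character $\psi(x/a)$ is trivial on $\p^e$. Integrating over $x$ and putting $y=3w$, we obtain $\tau^{|k|}c(v)$ times the integral that defines $\Ai(a,b)$, restricted to $2\val w\ge e-|k|$.

It remains to see that the omitted shells $\val w=n$ contribute zero. They satisfy $2n<e-|k|\le\min(\val a,\val b)$. They also satisfy $2(n+|k|)\le v-1$, while $\val(ab)+3|k|\ge2v$. Hence $3n-\val(ab)\le-(v+3)/2$, and Lemma~\ref{lem airy}(1) applies. \qed

\section{The comparison of $I$ and $J$: Proof of Theorem~\ref{thm main}}\label{sec compare}

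Propositions~\ref{prop J} and~\ref{prop I} prove Theorem~\ref{thm formula}. Define a linear isomorphism $B:\mathcal M\to\H$ by
\begin{equation}\label{def B}
B(f_k)=\tau^{-|k|}(h_k-\tau h_{k-(1,1)}).
\end{equation}
It remains to prove that $B$ is $\H_E$-linear. We do this by comparing $\widetilde X$ with the linear space $X_0=\{x\in\PGL_3(E):x^*=x\}$. Let $\mathbf 1_\lambda$ be the characteristic function of the $\PGL_3(\O_E)$-orbit in $X_0$ with the elementary divisors of $t_\lambda^{-1}$.

\begin{lemma}\label{lem module}
The linear map $\Lambda$ that sends $\mathbf 1_\lambda$ to the restriction of $\vartheta$ to $x_\lambda\cdot K$ satisfies $\Lambda(hf)=\Sh(h)\Lambda(f)$ for all $h\in\H_E$.
\end{lemma}
\begin{proof}
The map $y\mapsto y^{(3)}$ is a bijection from the Iwahori orbits in $X_0$ to the admissible Iwahori orbits in $X$. Extend $\Lambda$ to Iwahori invariant functions by $\Lambda(\mathbf 1_{y\cdot\Iw})=\vartheta_{y^{(3)}}$. The Iwahori Hecke algebra of $\PGL_3(E_0)$ is generated by $\pi$ and the operators $T_\sigma$ for the two simple reflections $\sigma\in K$.

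By Lemmas~\ref{lem cross} and~\ref{lem omega}, the map $\Lambda$ carries the action of $\pi$ to that of $q_0\,e_{\Iw}Re_{\Iw'}$, where the averages are taken in the factor $E_0$.

The map $\Lambda$ also commutes with $T_\sigma$. Indeed $\vartheta$ is $K$-invariant, so in both spaces the matrix of $T_\sigma$ is determined by the partition of a projective line into two orbits, as in cases (i) and (ii) of Section~\ref{sec J}. In case (i) the orbits correspond to $y$ and $y\cdot\sigma$. They have $1$ and $q_0$ points, in the order of their lengths, and this order is the same in $X_0$ and $X$ by \eqref{length}. In case (ii) they have $q+1$ and $q^2-q$ points. They correspond to the hyperbolic and the diagonal form of one $2\times2$ block, in both spaces.

The same argument applies to the cover of $\SL_3(E_0)$ acting on itself. It shows that these three operators define an isomorphism of Iwahori Hecke algebras, as in \cite{Sa}, and that this isomorphism restricts to $\Sh$ on spherical functions. The lemma follows.
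\end{proof}

We now use the spherical transform on $X_0$. Let $P_\lambda\in\H$ be the element whose Satake transform is the Hall--Littlewood polynomial of weight $\lambda$ and parameter $\tau$. Then
\[
\mathbf 1_\lambda\longmapsto\tau^{-|\lambda|}P_\lambda
\]
is an isomorphism of $\H_E$-modules onto $\H$, on which $\H_E$ acts through $\bc$. For split $E$ this is Macdonald's formula \cite[V.3]{Mac}. For a field it is Hironaka's explicit spherical transform for unramified Hermitian forms \cite{Hi}, taken modulo scalars. The proof of Lemma~\ref{lem module} shows that the structure constants of this module depend only on $q$, so the statement holds in every characteristic.

It therefore suffices to prove that
\begin{equation}\label{atom}
\sum_{\lambda\le k}\tau^{|k|-|\lambda|}P_\lambda=h_k-\tau h_{k-(1,1)},
\end{equation}
where $\lambda$ is dominant. Write $k-\lambda=m\alpha^\vee+n\beta^\vee$, and put $\mathcal P(m,n)=\sum_{j=0}^{\min(m,n)}\tau^{m+n-j}$. We apply the $\tau$-analogue of Kostant's multiplicity formula \cite[III.6, Example 4]{Mac}.

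Since $\lambda$ is dominant, $m>k_1$ implies $n>m$, and $n>k_2$ implies $m>n$. So only the identity and at most one simple reflection contribute to that formula. The coefficient of $P_\lambda$ in $h_k$ is therefore
\[
\mathcal P(m,n)-\mathcal P(m-k_1-1,n)-\mathcal P(m,n-k_2-1)=\sum_{j=0}^{\min(m,n,k_1,k_2)}\tau^{m+n-j}.
\]
The terms with $j\ge1$ add up to the coefficient of $P_\lambda$ in $\tau h_{k-(1,1)}$, and $m+n=|k|-|\lambda|$. This proves \eqref{atom}. So the map \eqref{def B} is $\H_E$-linear, and Theorem~\ref{thm main} follows. \qed

\begin{thebibliography}{GRS2}

\bibitem[BFG]{BFG} D. Bump, S. Friedberg and D. Ginzburg, \emph{On the cubic Shimura lift for $\PGL_3$}, Israel J. Math. \textbf{126} (2001), 289--307.

\bibitem[CS]{CS} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups. II. The Whittaker function}, Compositio Math. \textbf{41} (1980), 207--231.

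\bibitem[DI]{DI} W. Duke and H. Iwaniec, \emph{A relation between cubic exponential and Kloosterman sums}, Contemp. Math. \textbf{143} (1993), 255--258.

\bibitem[FO1]{FO1} S. Friedberg and O. Offen, \emph{On the cubic Shimura lift to $\PGL(3)$: The fundamental lemma}, J. Eur. Math. Soc. \textbf{28} (2026), 1695--1769; arXiv:2202.01247.

\bibitem[FO2]{FO2} S. Friedberg and O. Offen, \emph{On the cubic Shimura lift to $\PGL(3)$: Hecke correspondences}, arXiv:2507.06963.

\bibitem[GGK]{GGK} F. Gao, N. Gurevich and E. Karasiewicz, \emph{Genuine pro-$p$ Iwahori--Hecke algebras, Gelfand--Graev representations, and some applications}, arXiv preprint (2022).

\bibitem[GRS1]{GRS1} D. Ginzburg, S. Rallis and D. Soudry, \emph{Cubic correspondences arising from $G_2$}, Amer. J. Math. \textbf{119} (1997), 251--335.

\bibitem[GRS2]{GRS2} D. Ginzburg, S. Rallis and D. Soudry, \emph{On the automorphic theta representation for simply laced groups}, Israel J. Math. \textbf{100} (1997), 61--116.

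\bibitem[Hi]{Hi} Y. Hironaka, \emph{Spherical functions and local densities on hermitian forms}, J. Math. Soc. Japan \textbf{51} (1999), 553--581.

\bibitem[Ja]{Ja} H. Jacquet, \emph{Kloosterman identities over a quadratic extension. II}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 609--669.

\bibitem[JY]{JY} H. Jacquet and Y. Ye, \emph{Une remarque sur le changement de base quadratique}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311} (1990), 671--676.

\bibitem[KP]{KP} D. Kazhdan and S. J. Patterson, \emph{Metaplectic forms}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{59} (1984), 35--142.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[MR]{MR} Z. Mao and S. Rallis, \emph{On a cubic lifting}, Israel J. Math. \textbf{112} (1999).

\bibitem[Sa]{Sa} G. Savin, \emph{Local Shimura correspondence}, Math. Ann. \textbf{280} (1988), 185--190.

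\bibitem[Wr]{Wr} D. J. Wright, \emph{Cubic character sums of cubic polynomials}, Proc. Amer. Math. Soc. \textbf{100} (1987), 409--413.

\end{thebibliography}

\end{document}
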